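\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\iprod}[2]{\left\langle #1,#2 \right\rangle}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the classification of the isometries of ball-bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artstein-Avidan, Chor and Florentin proved that a map from the class of ball-bodies to itself which preserves Hausdorff distances, and is not assumed to be onto, is a rigid motion, possibly composed with the $c$-duality. We give a short elementary proof, valid in every dimension. The approximation theorem for near-isometries, the degree theory and the study of geodesics in the original proof are all replaced by one observation: the images of a point and of the unit ball around it have widths differing by $2$ in some direction.
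\end{abstract}

Fix $n\ge 1$, let $B_2^n$ be the closed Euclidean unit ball in $\RR^n$, and let $\K^n$ be the family of non-empty compact convex subsets of $\RR^n$, called convex bodies. By a \emph{unit ball} we mean a translate of $B_2^n$. A \emph{ball-body} is a convex body which is an intersection of unit balls, and $\Sn$ is the class of all ball-bodies. It contains the unit balls and the singletons, which we also call points. For the geometry of this class, and its links to bodies of constant width and to the Kneser--Poulsen conjecture, see \cite{AF,BLN,BLNP}.

The support function of $K\in\K^n$ is $h_K(v)=\max_{x\in K}\iprod{x}{v}$, and the width of $K$ in the direction $v\in S^{n-1}$ is $w_K(v)=h_K(v)+h_K(-v)$. The Hausdorff distance $\delta(K,L)$ is the least $\lambda\ge0$ for which $K\subseteq L+\lambda B_2^n$ and $L\subseteq K+\lambda B_2^n$. Equivalently (see \cite[Section 1.8]{SchneiderBook}),
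\begin{equation}\label{eq:sup}
\delta(K,L)=\max_{v\in S^{n-1}}|h_K(v)-h_L(v)|.
\end{equation}
Throughout, an isometry is a distance-preserving map, which need not be onto. Schneider \cite{Schneider} proved that the bijective isometries of $(\K^n,\delta)$ come from rigid motions of $\RR^n$. Gruber and Lettl \cite{GL} found all the isometries of this space: they are the maps $K\mapsto gK+L$, with $g$ a rigid motion and $L\in\K^n$. Schneider's theorem was recently extended to bounded closed convex sets in arbitrary Banach spaces by Cheng, He, Liu and Zheng \cite{CHLZ}.

On $\Sn$ there is a further isometry, the $c$-duality
\[
K\mapsto K^c=\bigcap_{y\in K}(y+B_2^n),
\]
which is an involution exchanging points and unit balls (see \cite{AF}). Artstein-Avidan, Chor and Florentin showed in \cite{ACF1} that the rigid motions and the $c$-duality generate all bijective isometries of $\Sn$. In \cite{ACF2} they removed the assumption of bijectivity and obtained the following theorem, which we reprove in this note.

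\begin{theorem}[Artstein-Avidan, Chor, Florentin]\label{thm:main}
For every isometry $T:(\Sn,\delta)\to(\Sn,\delta)$ there is a rigid motion $g$ of $\RR^n$ such that one of the following holds: $TK=gK$ for every $K\in\Sn$, or $TK=gK^c$ for every $K\in\Sn$.
\end{theorem}

The proof in \cite{ACF2} begins by showing that continuous near-isometries of $\RR^n$ are onto, using the approximation theorem of Alestalo, Trotsenko and V\"ais\"al\"a \cite{ATV} and the degree of maps of spheres. Applied to circumcenters, this produces one body whose image is a point. A lemma on geodesics and an argument with half-spaces then extend the conclusion to all translates of that body. We keep three ideas from \cite{ACF2}: comparing the image of a point with that of a unit ball, treating ball-bodies as points on a large scale, and recovering a body from its distances to a family of translates. The steps just described, however, are not needed, and no result of \cite{ACF1,ACF2} is used.

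Our argument runs as follows. Slide a unit ball along a line through a point $x$. When its center is at distance $t$ from $x$, its Hausdorff distance from $\{x\}$ is $t+1$, on either side of $x$. The lemma below says that such a pattern of distances forces a difference of $2$ between two widths. As the widths of a ball-body lie in $[0,2]$, one of $T\{x\}$ and $T(x+B_2^n)$ must then be a unit ball. By continuity the same alternative occurs for all $x$, and this determines $T$.

\begin{lemma}\label{lem:width}
Let $K$ and $L_j$, $j\in\ZZ$, be convex bodies in $\RR^n$ of diameter at most $2$, such that
\[
\delta(L_i,L_j)=|i-j|\qquad\text{and}\qquad\delta(K,L_j)=|j|+1\qquad\text{for all } i,j\in\ZZ.
\]
Then $|w_{L_0}(e)-w_K(e)|=2$ for some $e\in S^{n-1}$.
\end{lemma}

The proof, given after that of the theorem, uses only \eqref{eq:sup} and convergent subsequences in $\RR^n$. Its device of going to infinity along both ends of a line, while following the directions in which distances are attained, is classical. It is in the spirit of Busemann functions and of Figiel's work \cite{Figiel} on non-surjective isometries of normed spaces.

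The lemma will be combined with the following property of ball-bodies:
\begin{equation}\label{eq:diam}
\text{every $K\in\Sn$ has $\diam K\le2$, with equality exactly when $K$ is a unit ball.}
\end{equation}
Indeed, $K$ is the intersection of the unit balls containing it, and two points at distance $2$ lie together in only one unit ball, the one centered at their midpoint.

\begin{prop}\label{prop:ball}
Let $T:\Sn\to\Sn$ be an isometry and let $x\in\RR^n$. Then exactly one of the bodies $T\{x\}$ and $T(x+B_2^n)$ is a unit ball.
\end{prop}

\begin{proof}
Fix $u\in S^{n-1}$, and put $K=T\{x\}$ and $L_j=T(x+ju+B_2^n)$ for $j\in\ZZ$. Since $T$ preserves distances, $\delta(L_i,L_j)=|i-j|$ and $\delta(K,L_j)=|j|+1$. By Lemma~\ref{lem:width}, the widths of $K$ and $L_0$ in some direction differ by $2$. Both lie in $[0,2]$, so one is $2$ and the other is $0$. The body of width $2$ is a unit ball by \eqref{eq:diam}, and the body of width $0$ is not.
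\end{proof}

Next we express membership in $K$ and in $K^c$ through distances. The second equivalence below appears in the proof of \cite[Lemma 13]{ACF1}, and the first is its $c$-dual.

\begin{lemma}\label{lem:member}
For $K\in\Sn$ and $x\in\RR^n$,
\[
x\in K\iff\delta(K,x+B_2^n)\le1,\qquad\qquad x\in K^c\iff\delta(K,\{x\})\le1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sup}, the inequality $\delta(K,x+B_2^n)\le1$ says that $0\le h_{K-x}\le2$ on $S^{n-1}$, that is, $x\in K\subseteq x+2B_2^n$. The inclusion is automatic when $x\in K$, because $\diam K\le 2$. In the second equivalence, both sides say that $|x-y|\le1$ for all $y\in K$.
\end{proof}

We also recall a standard fact from linear algebra.

\begin{fact}\label{fact:rigid}
Every isometry $g:\RR^n\to\RR^n$ is a rigid motion, and in particular is onto.
\end{fact}

Indeed, $U=g-g(0)$ preserves inner products by polarization. It therefore takes an orthonormal basis $(e_i)$ to an orthonormal basis, and $U(x)=\sum_i\iprod{x}{e_i}U(e_i)$ for all $x$.

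\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ball} and \eqref{eq:diam}, $\RR^n$ is the disjoint union of the sets
\[
\{x:\diam T(x+B_2^n)=2\}\qquad\text{and}\qquad\{x:\diam T\{x\}=2\}.
\]
Both are closed, since $T$ and the diameter are continuous with respect to $\delta$. As $\RR^n$ is connected, one of them is all of $\RR^n$. Thus, for $K_0=B_2^n$ or for $K_0=\{0\}$, there is a map $g:\RR^n\to\RR^n$ with
\[
T(x+K_0)=g(x)+B_2^n\qquad\text{for all }x\in\RR^n.
\]
The Hausdorff distance between two translates of a body is the length of the translation, so $|g(x)-g(y)|=|x-y|$, and $g$ is a rigid motion by Fact~\ref{fact:rigid}. For $K\in\Sn$ and $x\in\RR^n$, Lemma~\ref{lem:member} gives
\[
g(x)\in TK\iff\delta\big(TK,T(x+K_0)\big)\le1\iff\delta(K,x+K_0)\le1.
\]
By the same lemma, the last condition means $x\in K$ if $K_0=B_2^n$, and $x\in K^c$ if $K_0=\{0\}$. Since $g$ is onto, $TK=gK$ for all $K$ in the first case, and $TK=gK^c$ for all $K$ in the second.
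\end{proof}

\begin{rem}
We have used only that $\Sn$ contains the points and the unit balls and satisfies \eqref{eq:diam}. Theorem~\ref{thm:main} therefore holds, with the same proof, for any subfamily of $\K^n$ which contains all points and all unit balls and whose other members have diameter less than $2$.
\end{rem}

It remains to prove the lemma on widths.

\begin{proof}[Proof of Lemma~\ref{lem:width}]
We first show that the two ends of the sequence $(L_j)$ recede in opposite directions. Pick $a_j\in L_j$. Then $\delta(L_j,\{a_j\})\le2$, so $|a_i-a_j|$ differs from $|i-j|$ by at most $4$. Hence, as $k\to+\infty$, we have $|a_{\pm k}|/k\to1$ and $|a_k-a_{-k}|/k\to2$. Along a subsequence, $a_k/k$ and $a_{-k}/k$ thus converge to two unit vectors at distance $2$, that is, to $e$ and $-e$ for some $e\in S^{n-1}$. Since $|h_{L_j}-\iprod{a_j}{\cdot}|\le2$ on $S^{n-1}$, along this subsequence
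\begin{equation}\label{eq:limit}
\frac{h_{L_{\pm k}}-h_{L_0}}{k}\longrightarrow\iprod{\pm e}{\cdot}\qquad\text{uniformly on }S^{n-1}.
\end{equation}

Let $f=h_{L_0}-h_K$. By \eqref{eq:sup}, for each $k\ge1$ there is $v_k\in S^{n-1}$ with
\[
k+1=|h_{L_k}(v_k)-h_K(v_k)|=\big|(h_{L_k}-h_{L_0})(v_k)+f(v_k)\big|.
\]
The two summands on the right have absolute values at most $\delta(L_k,L_0)=k$ and $\delta(L_0,K)=1$, respectively. So both bounds are attained and the signs agree:
\[
\frac{(h_{L_k}-h_{L_0})(v_k)}{k}=f(v_k)\in\{1,-1\}.
\]
Pass to a further subsequence along which $v_k\to v\in S^{n-1}$. By \eqref{eq:limit} and the continuity of $f$, we get $\iprod{e}{v}=f(v)\in\{1,-1\}$. As $e$ and $v$ are unit vectors, $v=f(v)e$, and therefore
\begin{equation}\label{eq:plus}
f(e)=1\qquad\text{or}\qquad f(-e)=-1.
\end{equation}
The same argument with $L_{-k}$ and $-e$ in place of $L_k$ and $e$ gives
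\begin{equation}\label{eq:minus}
f(-e)=1\qquad\text{or}\qquad f(e)=-1.
\end{equation}
Statements \eqref{eq:plus} and \eqref{eq:minus} can hold together only if $f(e)=f(-e)=1$ or $f(e)=f(-e)=-1$. In both cases $|w_{L_0}(e)-w_K(e)|=|f(e)+f(-e)|=2$.
\end{proof}

\end{document}
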